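\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Markov chains with polynomial rates and unbounded jumps]{Dynamics and quasi-stationary distributions of one-dimensional Markov chains with polynomial rates and unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Hansen and Wiuf classified continuous time Markov chains on the non-negative integers with polynomial transition rates and finitely many jump sizes. We complete the classification under their standing assumptions, which allow unbounded forward jumps with only a first moment. We give necessary and sufficient conditions for explosivity, recurrence, positive recurrence, exponential ergodicity and implosivity. In the critical case their four parameters no longer suffice, and three explicit series decide the remaining cases. We also describe all quasi-stationary distributions. Depending on the same data, there is none, exactly one, or exactly one for each absorption rate in an interval $(0,\theta_K]$. This trichotomy is new even for bounded jumps, and it fails for general non-polynomial rates.
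\end{abstract}

\maketitle

\section{Introduction}

Under mass-action kinetics, a reaction $n\tS\to n'\tS$ moves a copy number $x$ to $x+n'-n$ at a rate that is a polynomial in $x$. One-species stochastic reaction networks are therefore continuous time Markov chains (CTMCs) on $\N_0$ with polynomial transition rates. So are many branching, population and gene expression models, where individuals are often produced in bursts of unbounded size.

Xu, Hansen and Wiuf \cite{XHW} studied such chains under five assumptions, recalled as (A1)--(A5) in Section~\ref{sec:prelim}. Let $\Omega$ be the set of jump sizes and $R$ the largest degree of a rate. For large $x$, write the rate of the jump $\om\in\Omega$ as
\begin{equation}\label{eq:rates}
\lambda_\om(x)=a_\om x^R+b_\om x^{R-1}+\cdots,
\end{equation}
where $a_\om\ge0$ may vanish, and put
\begin{equation}\label{eq:par}
\alpha=\sum_\om a_\om\om,\qquad \gamma=\sum_\om b_\om\om,\qquad \sigma^2=\sum_\om a_\om\om^2,\qquad \beta=\gamma-\frac{\sigma^2}{2}.
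\end{equation}
For finite $\Omega$, they proved that $R,\alpha,\beta,\gamma$ decide explosivity, recurrence, positive recurrence and implosivity.

Two parts of the picture remained incomplete. First, if $\Omega$ is infinite and $\alpha=0$, their only conclusion is non-explosivity for $R\le2$. Second, the number of quasi-stationary distributions (QSDs) was left open in three parameter regions, even for finite $\Omega$. One of these regions contains the network
\begin{equation}\label{eq:SRN}
\varnothing\xleftarrow{\ \kappa_1\ }2\tS\xrightarrow{\ \kappa_1\ }4\tS,\qquad \tS\xrightarrow{\ \kappa_2\ }\varnothing .
\end{equation}

We settle both parts under (A1)--(A5) alone. In particular, we allow $\sigma^2=\infty$, that is, $\beta=-\infty$, and we assume no regularity of the tails of the jumps. Suppose $\alpha=0$, let $m$ be the size of the largest backward jump, and define
\begin{equation}\label{eq:trunc}
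\begin{gathered}
\gamma_n=\sum_{|\om|\le n}b_\om\om,\qquad \sigma_n^2=\sum_{|\om|\le n}a_\om\om^2,\qquad V(x)=\sum_\om a_\om|\om|\min\{|\om|,x\},\\
\Pi_n=\exp\Bigl(-\sum_{k=m}^n\frac{2\gamma_k}{k\sigma_k^2}\Bigr).
\end{gathered}
\end{equation}
The only further quantities needed are the series
\begin{equation}\label{eq:series}
S_1=\sum_{n\ge m}\Pi_n,\qquad S_2=\sum_{n\ge m}\frac1{n^2\Pi_n},\qquad S_3=\sum_{n\ge m}\frac1{nV(n)}.
\end{equation}
Table~\ref{tab:summary} summarizes the classification.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{1.9cm}|p{3.1cm}|p{2.6cm}|c|c|}
\hline
 & $\alpha<0$ & $\alpha=0$, $\beta<0$ & $\alpha=0$, $\beta=0$ & $\alpha=0$, $\beta>0$ & $\alpha>0$\\\hline
$R=0$ & EE if (D10),\newline else PR & NR & impossible & impossible & TR\\\hline
$R=1$ & EE & PR if $\gamma<0$ or\newline $S_3<\infty$, else NR & TR if $S_1<\infty$,\newline else NR & TR & TR\\\hline
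$R=2$ & IM & IM if $S_3<\infty$,\newline else EE & TR if $S_1<\infty$,\newline PR if $S_2<\infty$,\newline else NR & TR & EX\\\hline
$R\ge3$ & IM & IM & EX if $S_1<\infty$,\newline else IM & EX & EX\\\hline
\end{tabular}
\medskip
\caption{EX: explosive. TR: transient, not explosive. NR: null recurrent. PR: positive recurrent, not exponentially ergodic. EE: exponentially ergodic, not implosive. IM: implosive. Condition (D10) asks for an exponential moment of the jumps. An absorbed chain has one QSD in IM, one QSD for each rate in an interval $(0,\theta_K]$ in EE, and none elsewhere.}\label{tab:summary}
\end{table}

The series cannot be dispensed with. Section~\ref{sec:family} gives chains with the same $R,\alpha,\beta,\gamma$, of which one is transient, one null recurrent and one positive recurrent.

\subsection*{Description of the approach}
Powers of $x$ serve as Lyapunov functions in most regions. At the thresholds we use mixtures of the functions $1-e^{-sx}$, with weights chosen so that the two leading terms of the generator can be integrated exactly. These weights come from branching processes with immigration. In particular, the weight behind $S_1$ is the one in the recurrence test of Duhalde, Foucart and Ma \cite{DFM}. We show that the test survives lower order terms, signed coefficients $b_\om$ and multiple backward jumps.

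QSDs are obtained as limits of normalized Green kernels, as in Martin boundary theory. Uniqueness for a given rate comes from a contraction between windows that the chain cannot jump over, an idea related to Kesten's work \cite{Kes}. The difficulty is that the jumps of highest degree may preserve a residue class, as the jumps $\pm2$ do in \eqref{eq:SRN}. The chain is then not uniformly irreducible. We show that jumps of lower degree mix the classes fast enough whenever the chain is not implosive.

\subsection*{Comparison with earlier results}
For finite $\Omega$, Theorems~\ref{th:expl}, \ref{th:rec}, \ref{th:pos} and \ref{th:imp} are due to \cite{XHW}, who also treat most cases with infinite $\Omega$ and $\alpha\ne0$. Kim, Moon and Kim \cite{KMK} extended the classification to rational and more general rates, and characterized exponential ergodicity. They assume that $\Omega$ is finite, and in that case Theorem~\ref{th:exp} is theirs.

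With unbounded jumps, integral tests are known for branching models whose only backward jump is $-1$ \cite{Chen97,Li}. For Lamperti's problem \cite{Lam}, see \cite{DKW} for conditions in terms of truncated moments and \cite{GMPW} for power law tails.

The trichotomy for QSDs goes back to van Doorn \cite{vD} for birth-death processes. Yamato \cite{Yam} extended it to downward skip-free chains, in terms of a scale function. Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP} showed that, if the absorption time tends to infinity with the initial state, then a QSD exists precisely when this time has an exponential moment. Kesten \cite{Kes} proved uniqueness for each rate under uniform irreducibility and a restriction on the jumps in both directions.

The closest recent work is by Wiuf, Xu and Hansen \cite{WXH}, for finite $\Omega$ and general rates. They characterize QSDs by a recursion, study the QSD at the extremal rate, and prove uniqueness for a given rate among measures satisfying a regularity condition. They remark that they know of no chain with two QSDs of the same rate. We show that there is no such chain with polynomial rates, and we construct one with non-polynomial rates.

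\subsection*{Outline}
Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:criteria} states the results, and Section~\ref{sec:appl} gives applications. The proofs are in Section~\ref{sec:proofs}. The appendix contains the classical criteria that we use and the estimates of the generator. We do not treat general fractional or polynomial moments of hitting times.

\section{Preliminaries and assumptions}\label{sec:prelim}

Let $Y_t$ be the minimal CTMC with conservative rate matrix $Q=(q_{x,y})$ on an infinite set $\cY\subseteq\N_0$. Let $\zeta$ be its life time and put $q_x=-q_{x,x}$. Let $\partial\subset\cY$ be a finite closed set, and put $\cX=\cY\setminus\partial$. If $\partial$ is non-empty, it is understood to be accessible from $\cX$. Put $\Omega=\{y-x\colon q_{x,y}>0\}$ and $\lambda_\om(x)=q_{x,x+\om}$, so that
\[
Qf(x)=\sum_{\om\in\Omega}\lambda_\om(x)\bigl(f(x+\om)-f(x)\bigr).
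\]
The assumptions of \cite{XHW} are as follows.

\begin{itemize}
\item[(A1)] $\Omega$ has both positive and negative elements.
\item[(A2)] $\Omega$ has finitely many negative elements. We put $m=-\min\Omega$.
\item[(A3)] $\sum_\om\lambda_\om(x)|\om|<\infty$ for every $x\in\cY$.
\item[(A4)] There is $u\in\N$ such that, on $\cY\cap[u,\infty)$, the $\lambda_\om$ are strictly positive polynomials of bounded degree.
\item[(A5)] $\cX$ is irreducible.
\end{itemize}

Let $c_\om$ be the sum of the absolute values of the coefficients of $\lambda_\om$. All norms on the polynomials of degree at most $R$ are equivalent. Hence, for any distinct states $x_0,\dots,x_R\ge u$,
\begin{equation}\label{eq:interp}
c_\om\le C\sum_{i=0}^R\lambda_\om(x_i),\qquad\text{and so}\qquad \sum_\om c_\om|\om|<\infty .
\end{equation}
Thus $\alpha$ and $\gamma$ are finite, with $b_\om=0$ if $R=0$, and $0<\sigma^2\le\infty$. If $\alpha=0$, then $a_\om>0$ for some $\om<0$, so \eqref{eq:trunc} and \eqref{eq:series} make sense. Note that $S_3<\infty$ forces $\sigma^2=\infty$.

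If $\partial\ne\varnothing$, let $T$ be the hitting time of $\partial$. If $\partial=\varnothing$, let $T$ be the first time, from the first jump on, at which the chain is in a fixed state $o$. In both cases $T=\infty$ if the chain explodes first. We consider four properties, each stronger than the previous one:
\begin{itemize}
\item[(Rec)] $\bP_x(T<\infty)=1$ for all $x\in\cX$;
\item[(Pos)] $\E_xT<\infty$ for all $x\in\cX$;
\item[(Exp)] for some $\theta>0$, $h_\theta(x):=\E_xe^{\theta T}<\infty$ for all $x\in\cX$;
\item[(Imp)] $\sup_{x\in\cX}\E_xT<\infty$.
\end{itemize}
For $\partial=\varnothing$, these are recurrence, positive recurrence, exponential ergodicity from each initial state, and implosivity \cite{And,Chen04,MP}. For $\partial\ne\varnothing$, (Rec) is certain absorption.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

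\section{Criteria for dynamical properties}\label{sec:criteria}

We assume (A1)--(A5) throughout this section. The set $\Omega$ may be finite or infinite, and $\partial$ may be empty or not. Table~\ref{tab:cond} lists the conditions that appear in the theorems.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
(D1) & $\alpha>0$, $R\ge2$\\
(D2) & $\alpha=0$, $R\ge3$, and either $\beta>0$, or $\beta=0$ and $S_1<\infty$\\
(D3) & $\alpha<0$\\
(D4) & $\alpha=0$, and either $\beta<0$, or $\beta=0$ and $S_1=\infty$\\
(D5) & $\alpha=0$, $R=1$, and either $\gamma<0$ or $S_3<\infty$\\
(D6) & $\alpha=0$, $R=2$, $\beta<0$\\
(D7) & $\alpha=0$, $R=2$, $\beta=0$, $S_2<\infty$\\
(D8) & $R\ge3$ and (D4)\\
(D9) & $\alpha<0$, $R\ge1$\\
(D10) & $\alpha<0$, $R=0$, and there is $s>0$ with $\sum_{\om}\lambda_\om(x)e^{s\om}<\infty$ for all $x\in\cX$\\
(D11) & $\alpha<0$, $R\ge2$\\
(D12) & $\alpha=0$, $R=2$, $S_3<\infty$
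\end{tabular}
\medskip
\caption{The conditions used in Section~\ref{sec:criteria}.}\label{tab:cond}
\end{table}

\subsection{Explosivity}

\begin{theorem}\label{th:expl}
The chain explodes with positive probability if and only if (D1) or (D2) holds. In that case it almost surely either explodes or enters $\partial$.
\end{theorem}

\subsection{Recurrence and certain absorption}

\begin{theorem}\label{th:rec}
Property (Rec) holds if and only if (D3) or (D4) holds.
\end{theorem}

\subsection{Positive recurrence and exponential ergodicity}

\begin{theorem}\label{th:pos}
Property (Pos) holds if and only if one of (D3), (D5), (D6), (D7), (D8) holds.
\end{theorem}

\begin{theorem}\label{th:exp}
Property (Exp) holds if and only if one of (D6), (D8), (D9), (D10) holds.
\end{theorem}

\subsection{Implosivity}

\begin{theorem}\label{th:imp}
Property (Imp) holds if and only if one of (D8), (D11), (D12) holds. If (Pos) holds and (Imp) fails, then $\E_xT\to\infty$ as $x\to\infty$.
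\end{theorem}

Suppose that $\alpha=0$ and $\sum_\om(a_\om\om^2+|b_\om\om|)\log|\om|<\infty$. Then $S_3=\infty$. If also $\beta=0$, then $\Pi_n\asymp1/n$, so $S_1=S_2=\infty$. Under this moment condition the criteria for $\alpha=0$ are therefore the same as for finite $\Omega$.

\subsection{Quasi-stationary distributions}

Let $\partial\neq\varnothing$. A probability measure $\nu$ on $\cX$ is a \emph{QSD} if $\bP_\nu(Y_t\in B\mid T>t)=\nu(B)$ for all $t\ge0$ and $B\subseteq\cX$. Then $\bP_\nu(T>t)=e^{-\theta t}$ for some $\theta>0$, which we call the \emph{rate} of $\nu$. Under (Exp), put
\[
\theta_K=\sup\{\theta>0\colon h_\theta<\infty\},\qquad G_\theta(x,z)=\int_0^\infty e^{\theta t}\,\bP_x(Y_t=z)\dd t\qquad(x,z\in\cX).
\]
The number $\theta_K$ is finite and equals Kingman's decay parameter; see Section~\ref{sec:qsdproof}.

\begin{theorem}\label{th:qsd}
Assume $\partial\ne\varnothing$.
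\begin{itemize}
\item[(i)] If none of (D6), (D8), (D9), (D10) holds, there is no QSD.
\item[(ii)] If one of (D8), (D11), (D12) holds, there is exactly one QSD. The laws $\bP_\mu(Y_t\in\cdot\mid T>t)$ converge to it in total variation, exponentially fast and uniformly in the initial law $\mu$.
\item[(iii)] The remaining cases are
\[
\text{\rm(I) (D10);}\qquad \text{\rm(II) }\alpha<0,\ R=1;\qquad \text{\rm(III) (D6) and }S_3=\infty .
\]
In these cases there is exactly one QSD $\nu_\theta$ of each rate $\theta\in(0,\theta_K]$, and there is no other QSD. Whenever $h_\theta<\infty$, in particular for $\theta<\theta_K$,
\begin{equation}\label{eq:nu}
\nu_\theta(z)=\lim_{x\to\infty}\frac{\theta\,G_\theta(x,z)}{h_\theta(x)} .
\end{equation}
\end{itemize}
\end{theorem}

The three open regions of \cite{XHW} are labelled (C11), (C20) and (C21) there. For finite $\Omega$, region (C11), where $\alpha=0$, $R=1$ and $\gamma<0$, falls under (i). The other two fall under (iii).

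\subsection{Absorbed and non-absorbed chains}

The conditions in Table~\ref{tab:cond} have the same form whether or not $\partial$ is empty. Comparing Theorems~\ref{th:exp}--\ref{th:qsd} gives the following.

\begin{corollary}
A QSD exists if and only if (Exp) holds. There is exactly one QSD if and only if (Imp) holds.
\end{corollary}

This answers two questions in \cite[Section 3.6]{XHW}. If the conditioned laws converge exponentially fast to a common limit from every initial law, then the QSD is unique, so the chain is implosive. On the other hand, ergodicity of the non-absorbed chain does not imply that the absorbed chain has a QSD, as (D5) shows.

\section{Applications}\label{sec:appl}

\subsection{A reaction network}
The network \eqref{eq:SRN} has $\partial=\{0,1\}$, $R=2$, $\alpha=0$, $\gamma=-\kappa_2$ and $\sigma^2=8\kappa_1$. It belongs to case (III), so it has exactly one QSD for each rate in $(0,\theta_K]$. It is neither skip-free nor uniformly irreducible.

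\subsection{Bursts that change the type of the chain}\label{sec:family}
Fix $A,B>0$. For $\om\ge\om_0$ let
\[
a_\om=\frac{A}{\om^3\log^2\om},\qquad b_\om=\frac{B}{\om^2\log^2\om},
\]
where $\om_0\ge2$ is so large that $\sum_{\om\ge\om_0}(a_\om\om^2+b_\om\om)\le\frac12$. Add the jumps $\pm1$ with $b_{-1}=0$. The equations $\alpha=0$, $\sigma^2=2$ and $\gamma=1$ then determine positive values of $a_1$, $a_{-1}$ and $b_1$. Let $\lambda_\om(x)=a_\om x^2+b_\om x$ for $x\ge1$, and let $q_{0,1}=1$.

For all $A$ and $B$ we have $(R,\alpha,\beta,\gamma)=(2,0,0,1)$. With $\varrho=A/2-B$,
\[
\frac{2\gamma_n}{\sigma_n^2}=1+\frac{\varrho}{\log n}+O\Bigl(\frac1{\log^2n}\Bigr),\qquad\text{so}\qquad \Pi_n\asymp\frac1{n(\log n)^{\varrho}} .
\]
The chain is transient if $\varrho>1$, null recurrent if $|\varrho|\le1$, and positive recurrent if $\varrho<-1$. If the rates at each $x\ge1$ are multiplied by $x$, it is explosive for $\varrho>1$ and implosive otherwise.

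\subsection{Critical extended branching processes}
Let $0$ be absorbing, and let $q_{x,x+k-1}=r(x)\mu(k)$ for $x\ge1$ and $k\ne1$, as in \cite{Chen97}. Here $r$ is a polynomial of degree $R\ge1$ that is positive on $\N$, and $\mu\ne\delta_1$ is a law on $\N_0$ with mean one and generating function $M$. Then $\alpha=\gamma=0$, so $\beta<0$ and extinction is certain. By Lemma~\ref{lem:laplace}(a), $S_3<\infty$ if and only if
\[
\int_0^1\frac{1-z}{M(z)-z}\dd z<\infty .
\]
For $R=1$ there is no QSD, and the mean extinction time is finite exactly when the integral is finite. For $R=2$ there is one QSD if the integral is finite, and a continuum otherwise. For $R\ge3$ there is one QSD.

\subsection{Two QSDs of the same rate}
Theorem~\ref{th:qsd}(iii) fails for non-polynomial rates. Let $\partial=\{0,1\}$, and for $x\ge2$ let $\lambda_{-2}(x)=1$ and $\lambda_1(x)=2^{-x-3}$. Take $\theta=\frac12$ and put
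\[
h^0(x)=2^{\lfloor x/2\rfloor},\qquad f(x)=\bigl(\tfrac54-2^{-x-2}\bigr)h^0(x).
\]
Then $f\ge1$, and $Qf+\theta f\le(-\frac38+\frac5{16})2^{-x}h^0\le0$ on $\cX$. Hence absorption is certain and $h_\theta\le\frac54h^0$.

The paths without forward jumps contribute at least $h^0(x)\prod_{y\ge2}(1+2\lambda_1(y))^{-1}\ge\frac78h^0(x)$ to $h_\theta(x)$. They are absorbed from the state $2$ if $x$ is even, and from $3$ if $x$ is odd. Since $h_\theta(x)=G_\theta(x,2)+G_\theta(x,3)$, the ratio $G_\theta(x,2)/h_\theta(x)$ is at least $0.7$ for even $x$ and at most $0.3$ for odd $x$.

Lemma~\ref{lem:exist} below does not use (A4). Applied along even and along odd states, it gives two different QSDs of rate $\frac12$.

\section{Proofs}\label{sec:proofs}

Put
\[
\tau_N=\inf\{t\colon Y_t\le N\},\qquad \xi_n=\inf\{t\colon Y_t>n\},\qquad W_N=\cX\cap(N-m,N].
\]
We always take $N$ so large that $N-m$ exceeds $u$ and all the target states of $T$. If $Y_0>N$, then $\tau_N\le T$, and $Y_{\tau_N}\in W_N$ on $\{\tau_N<\infty\}$ by (A2). A function given by a formula for large $x$ is extended by the value $1$ to the remaining states.

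We use the expansions of Lemma~\ref{lem:powers} without further comment. The functions $\Psi$, $\Phi$, $U$, $f_w$ and $g_*$ are defined in Appendix~\ref{app:laplace}. We prove Theorem~\ref{th:rec} first, since the other proofs rely on it.

\subsection{Proof of Theorem~\ref{th:rec}}
We apply Proposition~\ref{pr:foster}(i) and (ii). If $\alpha<0$, take $f=x$. If $\alpha=0$ and $\beta<0$, take $f=x^p$ with small $p>0$. In both cases (Rec) holds. If $\alpha>0$, or if $\alpha=0$ and $\beta>0$, then $f=x^{-p}$ with small $p>0$ shows that (Rec) fails.

Let $\alpha=\beta=0$ and take $w=U/\Psi$. By Lemma~\ref{lem:laplace}, $w(s)=s^{-1+o(1)}$ as $s\to0$, and $\int_0^1w<\infty$ if and only if $S_1<\infty$. Since $U'=U\Phi/\Psi$,
\[
\int_0^1e^{-sx}(\Phi-x\Psi)w\dd s=\int_0^1\frac{\partial}{\partial s}\bigl(Ue^{-sx}\bigr)\dd s=e^{-x}.
\]
Also $f_w'(x)\le C\int_0^1s^{-1/4}e^{-sx}\dd s=O(x^{-3/4})$. So \eqref{eq:Qfw} gives $Qf_w=O(x^{R-11/4})$, whereas $Qx^{-1/2}\sim\frac18\sigma^2x^{R-5/2}$. Hence
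\[
Q\bigl(\pm f_w-x^{-1/2}\bigr)\le0\qquad\text{for large }x.
\]

If $S_1=\infty$, then $f_w-x^{-1/2}\to\infty$, and (Rec) holds. If $S_1<\infty$, consider $f=f_w(\infty)-f_w-x^{-1/2}$, which tends to $0$. It is positive for large $x$, because
\[
f_w(\infty)-f_w(x)\ge c\int_0^1s^{-3/4}e^{-sx}\dd s\ge cx^{-1/4}.
\]
So (Rec) fails. \qed

\subsection{Proof of Theorem~\ref{th:expl}}
Suppose that neither (D1) nor (D2) holds. Then either (Rec) holds, or $R\le1$, or $R=2$ and $\alpha=0$. The first case excludes explosion. In the other two, $Qx\le Cx$ for large $x$, and Proposition~\ref{pr:foster}(iii) applies.

Under (D1) or (D2), there is a bounded $f\ge0$ with $Qf\le-c$ above some level $N$. Indeed, take $f=2-x^{-1/2}$ if $\alpha=\beta=0$, and $f=x^{-p}$ with small $p>0$ otherwise. By Proposition~\ref{pr:foster}(iv), $\tau_N\wedge\zeta<\infty$ a.s.\ from every state above $N$.

By Theorem~\ref{th:rec}, (Rec) fails. So the chain avoids $\partial$ with positive probability, and on that event it stays above $N$ from some jump on. The Markov property at the jump times shows that $\zeta<\infty$ a.s.\ on that event. \qed

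\subsection{Two lemmas on hitting times}
If $R\le1$, or if $R=2$ and $\alpha=0$, then $Qx\le C(x+1)$. Consequently,
\begin{equation}\label{eq:gronwall}
\E_xY_{t\wedge\tau_N\wedge\xi_n}\le(x+1)e^{Ct}.
\end{equation}

\begin{lemma}\label{lem:lower}
Assume (Pos), and that $R\le1$ or $(R,\alpha)=(2,0)$. Let $0\le f(x)\le C\log(x+2)$, and let $Qf\ge-\eta$ above $N$, where $\eta>0$. Then $\eta\,\E_x\tau_N\ge f(x)-\max_{W_N}f$ for $x>N$.
\end{lemma}

\begin{proof}
By \eqref{eq:gronwall}, the variables $f(Y_{t\wedge\tau_N\wedge\xi_n})$ are uniformly integrable in $n$. Dynkin's formula gives
\[
f(x)\le\max_{W_N}f+\E_x[f(Y_t);\tau_N>t]+\eta\,\E_x\tau_N .
\]
Put $p_t=\bP_x(\tau_N>t)$, which is $o(1/t)$ by (Pos). By Jensen's inequality and \eqref{eq:gronwall}, the middle term is at most $Cp_t\log\bigl((x+3)e^{Ct}/p_t\bigr)$. This tends to $0$ as $t\to\infty$.
\end{proof}

\begin{lemma}\label{lem:poly}
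Suppose that $h_\theta<\infty$ for some $\theta>0$, and that $\log h_\theta(x)/\log x\to\infty$. Then $\sum_\om c_\om|\om|^p<\infty$ for every $p$, and $\alpha\ne0$.
\end{lemma}

\begin{proof}
First step analysis gives $Qh_\theta=-\theta h_\theta$ at large states. In particular, $\sum_\om\lambda_\om(x)h_\theta(x+\om)<\infty$ there, and \eqref{eq:interp} gives the first claim.

Suppose $\alpha=0$. Choose an integer $p\ge2$ with $\gamma+(p-1)\sigma^2/2>0$. Then $Qx^p\ge0$ above some level $N$. For $x>N$ and $Z=Y_{t\wedge\tau_N\wedge\xi_n}$, we have
\[
x^p\le\E_xZ^p\qquad\text{and}\qquad \E_xh_\theta(Z)\le h_\theta(x).
\]
Since $h_\theta(y)/y^p\to\infty$, the second bound makes $Z^p$ uniformly integrable in $t$ and $n$. Letting $n,t\to\infty$ gives $x^p\le N^p$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pos}}
\emph{Sufficiency.} Each of the five conditions implies (Rec). For (D7), this follows from the Cauchy--Schwarz inequality $S_1S_2\ge(\sum1/n)^2=\infty$. By Proposition~\ref{pr:foster}(iv), it remains to find $f\ge0$ with $Qf\le-c$ at large states.

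Take $f=x$ under (D3), and under (D5) with $\gamma<0$. Take $f=x^p$ with small $p>0$ under (D6), and $f=2-x^{-1/2}$ under (D8).

Under (D5) with $S_3<\infty$, take $w=1/\Psi$. Both $s/\Psi$ and $\Phi/\Psi$ are integrable on $(0,1)$, so
\[
Qf_w(x)=\int_0^1e^{-sx}\bigl(\Phi/\Psi-x\bigr)\dd s\longrightarrow-1 .
\]

Under (D7), put $U_1(s)=U(s)\int_0^s\mathrm{d}r/U(r)$, which is finite by Lemma~\ref{lem:laplace}(b). Take $w=U_1/\Psi$, and note that $sw\le CU/s$ is integrable. We have $U_1(0+)=0$ and $U_1'=1+U_1\Phi/\Psi$. Therefore
\[
Qf_w(x)=x\int_0^1\Bigl(\frac{\partial}{\partial s}\bigl(U_1e^{-sx}\bigr)-e^{-sx}\Bigr)\dd s+O(f_w'(x))\longrightarrow-1 .
\]

\emph{Necessity.} Assume (Pos). By Theorem~\ref{th:rec} we may suppose $\alpha=0$, and only three cases need attention: $R=0$; $R=1$ with $\gamma\ge0$; and $R=2$ with $\beta=0$.

Fix a large $N$ and a state $x>N$. Let $G(y)$ be the expected time spent at $y$ before $\tau_N$, starting from $x$. Then $\sum_yG(y)=\E_x\tau_N<\infty$. Put
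\[
L(s)=\sum_yG(y)e^{-sy},\qquad A(s)=-L'(s),
\]
so that $A\ge0$ and $\int_0^1A<\infty$. Dynkin's formula for $e_s(y)=e^{-sy}$ gives
\begin{equation}\label{eq:dynkin}
\sum_yG(y)\,Qe_s(y)=\E_xe^{-sY_{\tau_N}}-e^{-sx}\asymp s\qquad(0<s\le1).
\end{equation}
We evaluate the left side by \eqref{eq:Qexp}.

If $R=0$, it equals $\Psi L=o(s)$, which is impossible.

If $R=1$ and $\gamma\ge0$, it equals $\Psi A-\Phi L$. Since $\Phi L/s\to\gamma\,\E_x\tau_N\ge0$, we get $A\ge cs/\Psi$ for small $s$. Hence $\int_0^1s/\Psi<\infty$, that is, $S_3<\infty$.

If $R=2$ and $\beta=0$, then \eqref{eq:dynkin} gives $\Psi A'+\Phi A=O(s)$. Thus
\[
(AU)'=O(sU/\Psi)=O(s^{-1/4}),
\]
and $AU$ has a limit $l\ge0$ at $0$. If $l>0$, then $\int_0^11/U<\infty$, that is, $S_2<\infty$.

It remains to exclude $l=0$. In that case $AU=O(s^{3/4})$. Since $U\ge cs^{9/8}$, we get $A=O(s^{-3/8})$, and so
\[
\int_0^\infty\E_x[Y_t^{1/2};\tau_N>t]\dd t=\sum_yG(y)y^{1/2}\le C\int_0^1A(s)s^{-1/2}\dd s<\infty .
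\]
As $\beta=0$ and $N$ is large, $Qy^{1/2}\ge0$ above $N$. Dynkin's formula and \eqref{eq:gronwall} give
\[
x^{1/2}\le N^{1/2}+\E_x[Y_t^{1/2};\tau_N>t]\qquad\text{for all }t.
\]
The last term is integrable in $t$, so its infimum is $0$. This contradicts $x>N$. \qed

\subsection{Proof of Theorem~\ref{th:exp}}
For sufficiency, apply Proposition~\ref{pr:foster}(v). Take $f=x^p$ with small $p>0$ under (D6), $f=2-x^{-1/2}$ under (D8), $f=x$ under (D9), and $f=e^{sx}$ with small $s>0$ under (D10).

Conversely, assume $h_\theta<\infty$ for some $\theta>0$. Then (D3) or (D4) holds. By Jensen's inequality, $h_\theta(x)\ge\exp(\theta\,\E_xT)$.

Let $\alpha<0$ and $R=0$. The total jump rate is constant above $N$, and at least $(x-N)/m$ jumps precede $\tau_N$. So $h_\theta(x)\ge ce^{sx}$ for some $s>0$. First step analysis at each state of $\cX$ now gives (D10).

Let $\alpha=0$, and suppose that (D6) and (D8) fail. Then $R\le1$, or $R=2$ and $\beta=0$. In both cases $Q\log x\to0$. Lemma~\ref{lem:lower} therefore applies to $f=\log x$ with arbitrarily small $\eta$, and yields $\E_xT/\log x\to\infty$. Hence $\log h_\theta(x)/\log x\to\infty$, which contradicts Lemma~\ref{lem:poly}. \qed

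\subsection{Proof of Theorem~\ref{th:imp}}
Take $f=2-x^{-1/2}$ under (D8) or (D11), and $f=g_*$ under (D12). In each case (Rec) holds, and at large states
\begin{equation}\label{eq:bdd}
f\text{ is bounded and increasing, and }Qf\le-\varepsilon\text{ for some }\varepsilon>0.
\end{equation}
Proposition~\ref{pr:foster}(iv) gives (Imp).

Now assume that (Pos) holds and that the three conditions fail. Then $R\le1$, or else $R=2$, $\alpha=0$ and $S_3=\infty$. Take $f=\log x$ if $R\le1$ or $\sigma^2<\infty$, and $f=g_*$ otherwise. Then $f\to\infty$ and $Qf$ is bounded below. By Lemma~\ref{lem:lower}, $\E_xT\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th:qsd}}\label{sec:qsdproof}
If there is a QSD of rate $\theta$, then $h_{\theta'}<\infty$ for all $\theta'<\theta$, by irreducibility. With Theorem~\ref{th:exp}, this proves (i). It also shows that every rate is at most $\theta_K$.

For (ii), take $f$ as in \eqref{eq:bdd} and let $\psi>0$. Put $\varphi=1+(2\psi/\varepsilon)(f-f(N))^+$ above $N$, and $\varphi=1$ elsewhere on $\cX$. Choose $N$ so large that $\varphi\le2$. Then $Q\varphi\le-2\psi\le-\psi\varphi$ above $N+m$, and Proposition~\ref{pr:CV} applies.

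We turn to (iii). By Theorems~\ref{th:exp} and \ref{th:imp}, (Exp) holds and $\E_xT\to\infty$. Hence $h_\theta(x)\to\infty$ for every $\theta>0$.

Let $P_t$ be the semigroup of the chain killed at $T$, and put $q_\partial(x)=\sum_{y\in\partial}q_{x,y}$. The function $q_\partial$ has finite support, and $h_\theta=G_\theta q_\partial$. So $h_\theta$ is finite if and only if $G_\theta$ is finite, and $\theta_K$ is the parameter of Proposition~\ref{pr:king}.

Until Step 5, fix $\theta>0$ with $h:=h_\theta<\infty$.

\subsubsection*{Step 1: existence}
Put $K(x,z)=\theta G_\theta(x,z)/h(x)$. Directly from the definitions,
\begin{equation}\label{eq:K}
K(x,\cdot)q_\partial=\theta,\qquad K(x,\cX)=1-\frac1{h(x)},\qquad K(x,\cdot)P_t\le e^{-\theta t}K(x,\cdot).
\end{equation}
For $x>N$ and $v\in W_N$, let
\[
\pi_N(x,v)=\E_x[e^{\theta\tau_N};Y_{\tau_N}=v]\,\frac{h(v)}{h(x)} .
\]
By the strong Markov property, $\pi_N(x,\cdot)$ is a probability measure on $W_N$, and
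\begin{equation}\label{eq:harm}
K(x,z)\ge\sum_{v\in W_N}\pi_N(x,v)K(v,z),\qquad\text{with equality if }z\le N.
\end{equation}

\begin{lemma}\label{lem:exist}
Assume only (A2), (A5), that $h$ is finite, and that $h(x)\to\infty$. Then every pointwise limit $\nu$ of $K(x_i,\cdot)$ with $x_i\to\infty$ is a QSD of rate $\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and Fatou's lemma, $\nu q_\partial=\theta$, $\nu(\cX)\le1$ and $\nu P_t\le e^{-\theta t}\nu$. Pass to a subsequence along which $\pi_N(x_i,\cdot)$ converges. Then \eqref{eq:harm} gives $\nu(\cX)\ge1-1/\min_{W_N}h$. Since $N$ is arbitrary, $\nu(\cX)=1$. Now
\[
\bP_\nu(T\le t)=\int_0^t\nu P_rq_\partial\dd r\le1-e^{-\theta t}.
\]
So $\nu P_t$ has mass at least $e^{-\theta t}$, and therefore $\nu P_t=e^{-\theta t}\nu$.
\end{proof}

\subsubsection*{Step 2: hitting a given state}
Define
\[
g(x)=\begin{cases}x&\text{in case (I),}\\ \log x&\text{in case (II), and in case (III) if }\sigma^2<\infty,\\ g_*(x)&\text{in case (III) if }\sigma^2=\infty .\end{cases}
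\]
The function $g$ is increasing and unbounded, and it has bounded increments. In cases (II) and (III), $xg'(x)$ is bounded. In these two cases, for each $p>0$,
\begin{equation}\label{eq:chi}
Qe^{-pg}=(\chi(p)+o(1))e^{-pg},
\end{equation}
where $\chi(p)$ equals $p|\alpha|$, $p|\beta|+p^2\sigma^2/2$ or $p$, according to the three possibilities. In particular, $\chi(p)\to\infty$ as $p\to\infty$.

\begin{lemma}\label{lem:hit}
There are $c,\ell>0$ such that $\bP_x(Y_{\tau_y}=y)\ge c$ for all large $y\in\cX$ and all $x\in\cX$ with $g(x)\ge g(y)+\ell$.
\end{lemma}

\begin{proof}
For $0\le k\le R$, let $d_k$ be the greatest common divisor of the jumps whose rate has degree at least $k$. All states of $\cX$ are congruent modulo $d_0$. We correct the residue class one degree at a time, and then finish with jumps of degree $R$.

\emph{The last stage.} Some jump of degree $R$ is negative, because $\alpha\le0$. Hence every sufficiently negative multiple of $d_R$ is a sum of jumps of degree $R$. Each fixed jump of degree $R$ has probability bounded below at large states. Performing the positive jumps first, we find a constant $L_0$ such that
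\begin{equation}\label{eq:last}
\bP_v(Y_{\tau_y}=y)\ge c\qquad\text{for large $y$ and }v\in W_{y+L_0}\text{ with }v\equiv y\pmod{d_R}.
\end{equation}

\emph{Claim.} Let $0\le k<R$ and $D=d_{k+1}$. There are $c,C>0$ with the following property. For every large $N$, there is $N'>N+m$ with $g(N')\le g(N)+C$ such that
\begin{equation}\label{eq:claim}
\bP_v\bigl(Y_{\tau_N}\equiv r\bmod D\bigr)\ge c\qquad\text{for all }v\in W_{N'}\text{ and }r\equiv v\pmod{d_k}.
\end{equation}

The claim implies the lemma. Put $N_R=y+L_0$ and $N_k=N_{k+1}'$ for $k=R-1,\dots,0$. Then $g(N_0)\le g(y)+C$. A chain started above $N_0$ enters $W_{N_0}$ almost surely. Now apply \eqref{eq:claim} for $k=0,\dots,R-1$ with $r=y$, and then \eqref{eq:last}.

\emph{Proof of the claim.} The jumps outside $D\Z$ have degree at most $k$. So there is $B\ge1$ with $2\sum_{\om\notin D\Z}\lambda_\om(x)\le Bx^k$ for $x\ge u$. We first construct a function $\varphi=\varphi_N$ that decreases to $0$, has $\varphi(N)=1$, and satisfies
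\begin{equation}\label{eq:phi}
Q\varphi\ge Bx^k\varphi,\qquad Q(\varphi^2)\le C_1x^k\varphi\qquad(x>N),
\end{equation}
with $C_1$ independent of $N$. It will also satisfy $\varphi(x+1)/\varphi(x)\to1$ as $N\to\infty$, uniformly in $x\ge N-m$.

If $k=0$, take $\varphi=e^{-p(g-g(N))}$ with $\chi(p)>B$, and use \eqref{eq:chi}.

If $k=1$, then $R=2$ and $\alpha=0$. Take $\varphi(x)=e^{-s(x-N)}$, where $\Psi(s)=2B/N$. As $N\to\infty$ we have $s\to0$, and $sN\to\infty$ because $\Psi(s)=o(s)$. By \eqref{eq:Qexp} and the bound $\Psi(2s)\le C\Psi(s)$,
\[
Q\varphi=\bigl(2Bx^2/N+O(sx)\bigr)\varphi,\qquad Q(\varphi^2)\le C(x^2/N)\varphi^2 .
\]
Since $sN\ge1$, we have $x\varphi(x)\le N$ for $x\ge N$, and \eqref{eq:phi} follows.

Let $Q^\circ F(x)=QF(x)-\sum_{\om\notin D\Z}\lambda_\om(x)F(x+\om)$. This is the generator of the chain killed at its first jump outside $D\Z$. For large $N$, \eqref{eq:phi} gives
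\[
Q^\circ\varphi\ge0,\qquad Q^\circ(\varphi^2)\le C_1x^k\varphi\qquad(x>N).
\]

Fix finitely many jumps of degree $k$ that generate the finite group $d_k\Z/D\Z$. For $x\equiv r\pmod{d_k}$, let $j(x)$ be the least number of these jumps needed to move $x$ into $r+D\Z$. Then $j(x)\le D$. For $\varepsilon\in(0,1)$, put
\[
F_0=\varphi,\qquad F_j=\varepsilon^j(\varphi-2^j\varphi^2)^+\quad(j\ge1).
\]
Let $F(x)=F_{j(x)}(x)$ if $x\equiv r\pmod{d_k}$, and $F(x)=0$ otherwise.

We show that $QF(x)\ge0$ for $x>N$. This is clear if $F(x)=0$. If $j(x)=0$, then $QF(x)\ge Q^\circ\varphi(x)\ge0$. Suppose that $j=j(x)\ge1$ and $F(x)>0$, so that $2^j\varphi(x)<1$. One of the fixed jumps $\om$ has $j(x+\om)=j-1$. For large $N$ we have $\varphi(x+\om)/\varphi(x)\in[\frac12,\frac32]$, whence $F(x+\om)\ge\varepsilon^{j-1}\varphi(x)/8$. Therefore
\[
QF(x)\ge\varepsilon^jQ^\circ(\varphi-2^j\varphi^2)(x)+\lambda_\om(x)F(x+\om)\ge\varepsilon^{j-1}x^k\varphi(x)\bigl(c-2^DC_1\varepsilon\bigr).
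\]
This is non-negative for a small $\varepsilon$ that does not depend on $N$ or $r$.

On $W_N$ we have $1\le\varphi\le2$. So on $W_N$ the function $F$ vanishes outside $r+D\Z$ and is at most $2$. Since $F$ is bounded and $\tau_N<\infty$ a.s.,
\[
F(v)\le2\,\bP_v(Y_{\tau_N}\equiv r\bmod D)\qquad(v>N).
\]
Let $N'$ be the first integer with $\varphi(N')\le2^{-D-2}$. For large $N$ we have $N'>N+m$, and $2^{-D-3}\le\varphi\le2^{-D-1}$ on $W_{N'}$. Hence $F(v)\ge\varepsilon^D2^{-D-4}$ for the states $v$ in \eqref{eq:claim}.

Finally, we check that $g(N')\le g(N)+C$. For $k=0$ this is immediate. For $k=1$ it follows from $N'\le N+1+C/s\le2N$.
\end{proof}

\subsubsection*{Step 3: the kernel converges}
We first show that
\begin{equation}\label{eq:growth}
\liminf_{x\to\infty}\frac{\log h(x)}{g(x)}<\infty .
\end{equation}
In case (I), the chain is a random walk at large states. It passes from $x$ to $x+d_0$ with probability bounded below, so $h(x+d_0)\le Ch(x)$.

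In case (III) with $\sigma^2<\infty$, \eqref{eq:growth} follows from Lemma~\ref{lem:poly}. In case (III) with $\sigma^2=\infty$, Lemma~\ref{lem:gstar} gives $Qe^{pg}\le-\theta e^{pg}$ at large states when $p>\theta$. Then $h\le Ce^{pg}$ by Proposition~\ref{pr:foster}(v).

In case (II), suppose that \eqref{eq:growth} fails. By Lemma~\ref{lem:poly}, the jumps have all moments. So $Qx^p\le-\theta x^p$ at large states, for any integer $p>\theta/|\alpha|$. This gives $h\le Cx^p$, a contradiction.

Now let $H(r)=\max\{h(y)\colon y\in\cX,\ g(y)\le r\}$, and let $y_r$ be a maximizer. Since $h\to\infty$, we have $y_r\to\infty$. Lemma~\ref{lem:hit} gives $h(x)\ge cH(g(x)-\ell)$ for large $x$. Hence $\liminf_{r\to\infty}r^{-1}\log H(r)<\infty$, by \eqref{eq:growth}.

As $g$ has bounded increments, there is $\ell'$ such that every large $r$ admits a level $N_r$ with $r+\ell\le g\le r+\ell'$ on $W_{N_r}$. The ratio $H(r+\ell')/H(r)$ cannot tend to infinity, for otherwise $r^{-1}\log H(r)\to\infty$. So it is bounded along a sequence $r\to\infty$. Along that sequence, Lemma~\ref{lem:hit} gives
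\begin{equation}\label{eq:doeblin}
\pi_{y_r}(v,y_r)\ge\bP_v(Y_{\tau_{y_r}}=y_r)\,\frac{H(r)}{H(r+\ell')}\ge c_0>0\qquad\text{for all }v\in W_{N_r}.
\end{equation}

Fix $z\in\cX$. For large $N\ge z$, let $\Delta_N$ be the oscillation of $K(\cdot,z)$ on $\cX\cap(N-m,\infty)$. It is non-increasing in $N$. By \eqref{eq:harm}, it equals the oscillation on $W_N$, and so it is finite. By \eqref{eq:harm} and \eqref{eq:doeblin},
\[
\Delta_{N_r}\le(1-c_0)\Delta_{y_r}
\]
along our sequence. Hence $\Delta_N\to0$, and the limit $\nu_\theta$ in \eqref{eq:nu} exists. By Lemma~\ref{lem:exist}, it is a QSD of rate $\theta$.

\subsubsection*{Step 4: uniqueness}
Let $\nu$ be any QSD of rate $\theta$. Then $\nu q_\partial=\theta$. Each column of $Q$ has finitely many non-zero entries, so the forward equation gives $\nu Q=-\theta\nu$ on $\cX$.

Let $Q_n$ be the restriction of $Q$ to $\cX\cap[0,n]$, and put $G^{(n)}=\int_0^\infty e^{\theta t}e^{tQ_n}\dd t$. These matrices increase to $G_\theta<\infty$. In particular, $G^{(n)}=-(Q_n+\theta)^{-1}$. Thus
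\[
\nu=\iota_nG^{(n)}\ \text{ on }\cX\cap[0,n],\qquad\text{where }\ \iota_n(y)=\sum_{x>n}\nu(x)q_{x,y}.
\]
The measure $\iota_n$ is supported on $W_n$. For $n\ge N+m$, the strong Markov property at $\tau_N$ gives a measure $\rho_n$ on $W_N$ such that
\[
\nu(z)=\sum_{v\in W_N}\rho_n(v)G^{(n)}(v,z)\qquad(z\le N).
\]
Taking $z=v$ shows that $\rho_n(v)\le q_v\nu(v)$. Let $n\to\infty$ along a subsequence. We find that, on $\cX\cap[0,N]$, the measure $\nu$ is a non-negative combination of the measures $K(v,\cdot)$, $v\in W_N$.

The coefficients sum to one, because $\nu q_\partial=\theta=K(v,\cdot)q_\partial$. Letting $N\to\infty$ and using Step 3, we obtain $\nu=\nu_\theta$.

\subsubsection*{Step 5: the endpoint}
Steps 1--4 cover every $\theta<\theta_K$. They also cover $\theta=\theta_K$ if $h_{\theta_K}<\infty$. Otherwise $G_{\theta_K}=\infty$, and Proposition~\ref{pr:king} allows at most one QSD of rate $\theta_K$.

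Let $\nu$ be a pointwise limit of $\nu_\theta$ along a sequence $\theta\uparrow\theta_K$. It is a finite measure, and it is non-zero because $\nu q_\partial=\theta_K$. Fatou's lemma gives $\nu P_t\le e^{-\theta_Kt}\nu$, and equality holds by Proposition~\ref{pr:king}. After normalization, $\nu$ is a QSD of rate $\theta_K$. \qed

\appendix

\section{Classical criteria and estimates of the generator}

\subsection{Classical criteria}
The following Foster--Lyapunov criteria are standard for irreducible chains \cite{Chen04,MP,MT}. The case $\partial\ne\varnothing$ reduces to that case by merging $\partial$ into one state and adding a transition from it to $\cX$.

\begin{proposition}\label{pr:foster}
Let $f\ge0$ satisfy $\sum_\om\lambda_\om(x)f(x+\om)<\infty$ for all $x\in\cX$. The inequalities for $Qf$ below are required only above some level $N$, and $\varepsilon,\theta>0$.
\begin{itemize}
\item[(i)] If $f\to\infty$ and $Qf\le0$, then (Rec) holds.
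\item[(ii)] If $f>0$, $f\to0$ and $Qf\le0$, then (Rec) fails.
\item[(iii)] If $f\to\infty$ and $Qf\le Cf$, then the chain does not explode.
\item[(iv)] If $Qf\le-\varepsilon$, then $\E_x(\tau_N\wedge\zeta)\le f(x)/\varepsilon$. If (Rec) also holds, then (Pos) holds, and so does (Imp) when $f$ is bounded.
\item[(v)] If (Rec) holds, $f\ge1$ and $Qf\le-\theta f$, then $\E_xe^{\theta\tau_N}\le f(x)$ and (Exp) holds.
\end{itemize}
\end{proposition}

The next statement is a special case of a theorem of Champagnat and Villemonais \cite[Theorem 5.1 and Remark 11]{CV}, in the form quoted in \cite[Appendix A]{XHW}.

\begin{proposition}\label{pr:CV}
Let the chain be non-explosive, with $\cX$ irreducible and $q_\partial$ bounded and non-zero. Suppose that for every $\psi>0$ there is a bounded function $\varphi$, with $\varphi\ge1$ on $\cX$ and $\varphi=0$ on $\partial$, such that $Q\varphi\le-\psi\varphi$ outside a finite set. Then there is a unique QSD $\nu$. Moreover, there are $C>0$ and $\delta\in(0,1)$ such that $\|\bP_\mu(Y_t\in\cdot\mid T>t)-\nu\|_{\rm TV}\le C\delta^t$ for all $t\ge0$ and all laws $\mu$ on $\cX$.
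\end{proposition}

\begin{proposition}[{Kingman \cite{King}; see also \cite[Section 5.2]{And}}]\label{pr:king}
Let $P_t$ be an irreducible substochastic transition function. The entries of $G_\theta=\int_0^\infty e^{\theta t}P_t\dd t$ are either all finite or all infinite, and $\theta_K=\sup\{\theta\colon G_\theta<\infty\}$ is finite. If $G_{\theta_K}=\infty$, then a non-zero measure $\nu$ with $\nu P_t\le e^{-\theta_Kt}\nu$ for all $t$ is unique up to a constant factor, and it satisfies equality.
\end{proposition}

\subsection{Powers and logarithms}

\begin{lemma}\label{lem:powers}
We have $Qx=\alpha x^R+\gamma x^{R-1}+O(x^{R-2})$, with no remainder if $R\le1$. For $p<1$ with $p\ne0$, as $x\to\infty$,
\[
\frac{Qx^p}{p\,x^{p+R-1}}\longrightarrow\alpha,\qquad\text{and if }\alpha=0,\qquad \frac{Qx^p}{p\,x^{p+R-2}}\longrightarrow\gamma-\frac{(1-p)\sigma^2}{2}\in[-\infty,\infty).
\]
The limits also hold for $p=0$, with $Q\log x$ in place of $Qx^p/p$. They hold for integers $p\ge2$ if $\sum_\om c_\om|\om|^p<\infty$.
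\end{lemma}

\begin{proof}
The claims for integers $p\ge1$ follow from the binomial formula. For $p<1$, put $\rho(z)=((1+z)^p-1)/p-z$, read as $\log(1+z)-z$ if $p=0$. For $z\ge-\frac12$ we have $-C\min\{z^2,|z|\}\le\rho(z)\le0$, and $\rho(z)\sim(p-1)z^2/2$ as $z\to0$. Now
\[
\frac{Qx^p}{p\,x^p}=\frac{Qx}{x}+\sum_\om\lambda_\om(x)\rho(\om/x).
\]
By \eqref{eq:interp} and dominated convergence, $x\sum_\om c_\om|\rho(\om/x)|\to0$. This gives the first limit. It also shows that replacing $\lambda_\om(x)$ by $a_\om x^R$ in the last sum changes it by $o(x^{R-2})$.

Finally, $x^2\sum_\om a_\om\rho(\om/x)\to(p-1)\sigma^2/2$. This follows from dominated convergence if $\sigma^2<\infty$, and from Fatou's lemma otherwise.
\end{proof}

\subsection{Mixtures of exponentials}\label{app:laplace}
Assume $\alpha=0$. For $0<s\le1$, put
\[
\Psi(s)=\sum_\om a_\om(e^{-s\om}-1),\qquad \Phi(s)=\sum_\om b_\om(1-e^{-s\om}),\qquad U(s)=\exp\Bigl(-\int_s^1\frac{\Phi(r)}{\Psi(r)}\dd r\Bigr).
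\]
The function $\Psi$ is positive and increasing. Since $\sum_\om c_\om|1-e^{-s\om}|\le Cs$, we have $|\Phi(s)|\le Cs$. For the same reason, the function $e_s(x)=e^{-sx}$ satisfies
\begin{equation}\label{eq:Qexp}
Qe_s(x)=x^{R-1}e^{-sx}\bigl(x\Psi(s)-\Phi(s)+O(s/x)\bigr),
\end{equation}
uniformly in $x\ge u$ and $0<s\le1$. There is no remainder if $R\le1$.

For $w\ge0$ with $\int_0^1sw(s)\dd s<\infty$, put
\[
f_w(x)=\int_0^1(1-e^{-sx})w(s)\dd s .
\]
This function is increasing and concave, with $f_w'(x)\to0$ and $f_w(\infty)=\int_0^1w$. Fubini's theorem and \eqref{eq:Qexp} give
\begin{equation}\label{eq:Qfw}
Qf_w(x)=x^{R-1}\int_0^1e^{-sx}\bigl(\Phi(s)-x\Psi(s)\bigr)w(s)\dd s+O\bigl(x^{R-2}f_w'(x)\bigr).
\end{equation}

\begin{lemma}\label{lem:laplace}
Assume $\alpha=0$.
\begin{itemize}
\item[(a)] We have $\Psi(s)\asymp s^2V(1/s)$, and $S_3<\infty$ if and only if $\int_0^1s/\Psi<\infty$. As $s\to0$, we have $\Psi/s\to0$, $2\Psi/s^2\to\sigma^2$ and $\Phi/s\to\gamma$.
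\item[(b)] If $\beta=0$, then $U(s)=s^{1+o(1)}$ as $s\to0$. Moreover, $S_1<\infty$ if and only if $\int_0^1U/\Psi<\infty$, and $S_2<\infty$ if and only if $\int_0^11/U<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\alpha=0$, we have $\Psi(s)=\sum_\om a_\om(e^{-s\om}-1+s\om)$. For $z\ge-m$, $e^{-z}-1+z\asymp\min\{z^2,|z|\}$. This gives the estimate of $\Psi$, and the substitution $x=1/s$ gives the test for $S_3$. The limits follow from dominated convergence, or from Fatou's lemma when $\sigma^2=\infty$.

(b) Here $\sigma^2=2\gamma<\infty$. So $\Psi\asymp s^2$ and $s\Phi/\Psi\to1$, which gives $U=s^{1+o(1)}$. Put
\[
\delta(s)=\sum_\om\bigl(a_\om\om^2+|b_\om\om|\bigr)\min\Bigl\{s|\om|,\frac1{s|\om|}\Bigr\}.
\]
Termwise integration shows that $\int_0^1\delta(s)s^{-1}\dd s<\infty$. Let $n=\lfloor1/s\rfloor\ge m$. Apply Taylor's formula to the terms with $|\om|\le n$. For $\om>n$, use $0\le1-e^{-s\om}\le1$ and $0\le e^{-s\om}-1+s\om\le s\om$. This gives
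\[
|\Phi(s)/s-\gamma_n|+|2\Psi(s)/s^2-\sigma_n^2|\le C\delta(s).
\]
Hence $s\Phi(s)/\Psi(s)=2\gamma_n/\sigma_n^2+O(\delta(s))$. Integrating against $\mathrm{d}s/s$ yields $U(s)\asymp\Pi_n$, and both equivalences follow.
\end{proof}

\begin{lemma}\label{lem:gstar}
Let $R=2$, $\alpha=0$ and $\sigma^2=\infty$. Put $g_*=f_w$ with $w(s)=s/\Psi(s)$. Then $g_*$ is bounded if and only if $S_3<\infty$, and $xg_*'(x)\le C/V(x)$ for $x\ge1$. As $x\to\infty$,
\[
Qg_*\longrightarrow-1,\qquad Qe^{pg_*}=(-p+o(1))e^{pg_*}\quad\text{for each real }p.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:laplace}(a). The function $V$ is non-decreasing and $V(x)/x$ is non-increasing, so $V(x)\le(1+sx)V(1/s)$. Hence
\[
g_*'(x)\le C\int_0^1\frac{e^{-sx}}{V(1/s)}\dd s\le\frac{C}{xV(x)} .
\]
Since $s\Phi/\Psi\to0$ as $s\to0$, formula \eqref{eq:Qfw} gives
\[
Qg_*(x)=x\int_0^1e^{-sx}\,\frac{s\Phi}{\Psi}\dd s-x^2\int_0^1se^{-sx}\dd s+o(1)\longrightarrow-1 .
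\]

Put $z_\om=g_*(x+\om)-g_*(x)$. For large $x$ we have $|z_\om|\le CV(x)^{-1}\log(1+|\om|/x)$, and $V(x)\to\infty$. So $e^{|pz_\om|}\le(1+|\om|/x)^{1/2}$ for large $x$, and
\[
|e^{pz_\om}-1-pz_\om|\le p^2z_\om^2e^{|pz_\om|}\le\frac{C}{V(x)^2}\min\Bigl\{\frac{\om^2}{x^2},\frac{|\om|}x\Bigr\}.
\]
By \eqref{eq:interp}, $\sum_\om\lambda_\om(x)\min\{\om^2/x^2,|\om|/x\}\le V(x)+C$. Therefore $e^{-pg_*}Qe^{pg_*}=pQg_*+O(1/V(x))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} W.~J. Anderson, \emph{Continuous-Time Markov Chains}, Springer, 1991.

\bibitem{CV} N.~Champagnat and D.~Villemonais, General criteria for the study of quasi-stationarity, \emph{Electron. J. Probab.} 28 (2023). Numbering as in the 2017 preprint.

\bibitem{Chen04} M.-F. Chen, \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed., World Scientific, 2004.

\bibitem{Chen97} R.-R. Chen, An extended class of time-continuous branching processes, \emph{J. Appl. Probab.} 34 (1997), 14--23.

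\bibitem{DKW} D.~Denisov, D.~Korshunov and V.~Wachtel, At the edge of criticality: Markov chains with asymptotically zero drift, arXiv:1612.01592.

\bibitem{vD} E.~A. van Doorn, Quasi-stationary distributions and convergence to quasi-stationarity of birth-death processes, \emph{Adv. Appl. Probab.} 23 (1991), 683--700.

\bibitem{DFM} X.~Duhalde, C.~Foucart and C.~Ma, On the hitting times of continuous-state branching processes with immigration, \emph{Stochastic Process. Appl.} 124 (2014); arXiv:1310.7401.

\bibitem{FKMP} P.~A. Ferrari, H.~Kesten, S.~Mart\'inez and P.~Picco, Existence of quasi-stationary distributions. A renewal dynamical approach, \emph{Ann. Probab.} 23 (1995), 501--521.

\bibitem{GMPW} N.~Georgiou, M.~V. Menshikov, D.~Petritis and A.~R. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, arXiv:1806.07166.

\bibitem{Kes} H.~Kesten, A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps, \emph{Adv. Appl. Probab.} 27 (1995), 652--691.

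\bibitem{KMK} M.~Kim, S.~Moon and J.~Kim, Classification for dynamics of Markov chains on non-negative integers with arbitrary transition rates and its application, arXiv:2510.20000.

\bibitem{King} J.~F.~C. Kingman, The exponential decay of Markov transition probabilities, \emph{Proc. London Math. Soc.} (3) 13 (1963), 337--358.

\bibitem{Lam} J.~Lamperti, Criteria for the recurrence or transience of stochastic process.~I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem{Li} P.-S. Li, Nonlinear branching processes with immigration, arXiv:1609.08929.

\bibitem{MP} M.~Menshikov and D.~Petritis, Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach, \emph{Stochastic Process. Appl.} 124 (2014), 2388--2414.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, \emph{Adv. Appl. Probab.} 25 (1993), 518--548.

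\bibitem{WXH} C.~Wiuf, C.~Xu and M.~C. Hansen, Quasi-stationary distributions on $\N$, arXiv:2612.12956.

\bibitem{XHW} C.~Xu, M.~C. Hansen and C.~Wiuf, Full classification of dynamics for one-dimensional continuous time Markov chains with polynomial transition rates, \emph{Adv. Appl. Probab.} 55 (2023). Numbering as in arXiv:2006.10548.

\bibitem{Yam} K.~Yamato, Existence of quasi-stationary distributions for downward skip-free Markov chains, arXiv:2211.01643.

\end{thebibliography}

\end{document}
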